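\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{qst}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ft}[theorem]{Fact}
\newenvironment{de}{\begin{definition}\rm}{\end{definition}}
\newenvironment{re}{\begin{remark}\rm}{\end{remark}}
\newenvironment{fact}{\begin{ft}\rm}{\end{ft}}
\newenvironment{proof}{\noindent{\em Proof:}}{\hspace*{\fill}$\rule{1.2ex}{1.4ex}$\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\operatorname{Add}}
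\newcommand{\rest}{{\restriction}}
\newcommand{\cH}{\mathcal H}

\title{On non-structure over a predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a countable theory which is unstable over a predicate $P$, in any finite dimension, has many models with the same $P$-part in a Cohen extension. The theory may have two-cardinal models. It follows that, consistently, the Generalized Gaifman Conjecture of Shelah and Usvyatsov holds for all theories satisfying their standing hypotheses, at every large regular cardinal outside a thin class. We also show that stability in each dimension is an exact dividing line for the existence of universal models over $P$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Summary}

Let $T$ be a countable complete theory with a distinguished unary predicate $P$, and let $T^P$ be the theory of its $P$-part. One says that $T$ has the \emph{Gaifman property} if every model of $T^P$ is the $P$-part of a model of $T$. Shelah and Usvyatsov proposed that a theory which has no model over one $P$-part must have very many over another.

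\begin{con}[Generalized Gaifman Conjecture, \cite{SU2}]\label{ggc}
If $T$ fails the Gaifman property, then for all sufficiently large regular $\lambda$ and all $\mu\ge\lambda$, there are $2^\lambda$ models of $T$ of cardinality $\mu$ which are pairwise non-isomorphic over $P$.
\end{con}

Their plan has two halves. Stability over $P$ of all finite-dimensional independent systems of models should imply the Gaifman property, and instability in some dimension should imply non-structure. They proved the first half in \cite{SU2} and left the second open. We prove the second half here. As in \cite{Sh234}, and as proposed in \cite[\S9]{Us}, non-structure is obtained in a forcing extension.

We keep the standing assumptions of \cite{Us,SU2}: $P$ is stably embedded and $T$ eliminates quantifiers. In section 3 we define $j$-systems, and let $n(T)\le\omega$ be the least dimension in which some system is unstable. Our definition is a recursive variant of the good systems of \cite{SU2}. We prove both halves for it, so nothing depends on comparing the two definitions. In particular, if $T$ fails the Gaifman property then $n(T)<\omega$.

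\begin{theorem}\label{main}
Assume GCH and $n=n(T)<\omega$. Let $\kappa$ be a successor cardinal, let $\chi\ge\kappa^{+n}$, and add $\chi$ Cohen subsets to $\kappa$. In the extension, for every $\mu\ge\kappa^{+n}$ there are $N\models T^P$ of cardinality $\mu$ and $\chi$ models of $T$ of cardinality $\mu$ with $P$-part $N$, none of which embeds into another over $N$. For $\mu=\kappa^{+n}$ the models can be taken $\kappa$-saturated.
\end{theorem}

The forcing does not depend on $T$, so all theories can be treated at once.

\begin{theorem}\label{easton}
Every model of ZFC+GCH has a cofinality-preserving class forcing extension in which the following holds. Suppose that $T$ fails the Gaifman property, and let $n=n(T)$. Let $\lambda>\aleph_n$ be regular and not of the form $\rho^{+i}$ with $\rho=\aleph_\rho$ and $i\le n$. Then for every $\mu\ge\lambda$ there are $2^\lambda$ models of $T$ of cardinality $\mu$ which have the same $P$-part and are pairwise non-isomorphic over it.
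\end{theorem}

The number $n(T)$ is a true threshold. Call a model with $P$-part $N$ \emph{universal over $N$} if every model with $P$-part $N$, of at most the same cardinality, embeds into it over $N$.

\begin{theorem}\label{sharp}
For $m<\omega$, the following are equivalent:
\begin{enumerate}
\item $m<n(T)$.
\item In every set-generic extension, if $\kappa=\theta^+=2^\theta$ and $N\models T^P$ is $\kappa$-saturated of cardinality $\kappa^{+m}$, then some model of cardinality $\kappa^{+m}$ is universal over $N$.
\end{enumerate}
\end{theorem}

We do not obtain non-structure in ZFC alone, and Theorem \ref{easton} falls short of Conjecture \ref{ggc} at the exceptional cardinals $\rho^{+i}$.

\subsection{Background}

The subject goes back to Gaifman \cite{Ga}. Pillay and Shelah \cite{PS} introduced stability over $P$ and derived non-structure from the failure of the standing assumptions. Shelah \cite{Sh234} gave consistent non-structure theorems for unstable models and, assuming that $T$ has absolutely no two-cardinal models, for unstable uniformly locally atomic $\mathcal P^-(n)$-systems. According to \cite[\S9]{Us}, the proof for systems is complete only for $n\le3$. The assumption excludes most natural examples, such as vector spaces over a field or $ACFA_0$ over its fixed field. On the structure side it was removed in \cite{Us} for fully stable theories, and in \cite{SU2} for theories with stable systems.

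Zhang \cite{Zh} has refuted Conjecture \ref{ggc} when it is read without the standing assumptions. In his examples some $0$-definable subset of $P$ is not $0$-definable in $T^P$, so they lie outside our setting.

Our proof codes Cohen sets into the unstable $n$-dimensional ``corners'' of a model. The difficulty is that after some corners have been altered, the later ones must still be unstable. Without two-cardinal models, the faces of a corner are controlled by their $P$-parts. In general they may contain arbitrary extra elements orthogonal to $P$. We make every face as large as possible, or \emph{rich}, which determines it up to isomorphism. It is not clear that instability survives enlarging the faces while $P$ stays fixed. So we enlarge them by iterated ultrapowers, and let $P$ grow in the ground model. Automorphisms and undefinable sets then lift to the enlarged system.

Several ingredients are borrowed. The induction that trades dimension for cardinality is Shelah's \cite{Sh87,Sh234}. Lemma \ref{converge} is a form of the generic stability theorem of \cite{SU1}. The tree of automorphisms in section 6 comes from the Chang--Makkai theorem \cite[\S5.3]{CK}, and the use of Cohen forcing against universal models goes back to \cite{Sh100}.

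Section 2 fixes the setting. Section 3 introduces systems and proves the structure half. In section 4 we show that rich models are unique and universal below the first unstable dimension, and in section 5 we produce them by ultrapowers. Section 6 contains the proof of Theorem \ref{main}, and section 7 its consequences.

\section{The setting}

\subsection{Conventions and hypotheses}

\begin{hyp}\label{hyp}
$T$ is a complete theory in a countable relational language $L$, and $P\in L$ is a unary predicate with infinite interpretation. Moreover:
\begin{enumerate}
\item $P$ is stably embedded;
\item $T$ has quantifier elimination.
\end{enumerate}
\end{hyp}

A \emph{set} is a substructure of a model of $T$, and $P^A$ is the $P$-part of the set $A$. By quantifier elimination, a set determines the truth value in the ambient model of every $L$-formula over it. We take $L$-formulas to be quantifier free, so embeddings of sets preserve them. Letters such as $a,b,x,y$ denote finite tuples.

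\subsection{Completeness and $*$-types}

\begin{de}
A set $A$ is \emph{complete} if every formula over $A$ that has a solution in $P$ has one in $P^A$. A \emph{completion} of $A$ is a model $M\supseteq A$ of $T$ with $P^M=P^A$. For complete $A$, we write $S_*(A)$ for the set of types $\tp(a/A)$ such that $Aa$ is complete and $P^{Aa}=P^A$.
\end{de}

\begin{fact}\label{basic}
(\cite[\S4]{SU1}, \cite[\S\S2,4]{Us})
\begin{enumerate}
\item Completeness is preserved under elementary equivalence of sets. If $A$ is complete, then so is every set between $P^A$ and $A$.
\item For each $\psi(x,y,z)$ there is a formula $\Psi(z,w)$ with the following property. If $A$ is complete and $p\in S(A)$, then $p\in S_*(A)$ if and only if for all $\psi$ and all $b\in A$ there is $c\in P^A$ with
\[
(\forall z\in P)\,[\psi(x,b,z)\leftrightarrow\Psi(z,c)]\ \in\ p .
\]
\item If $\kappa=\kappa^{<\kappa}>\aleph_0$, $A$ is complete, $|A|\le\kappa$ and $P^A$ is $\kappa$-saturated, then $A$ has a saturated completion of cardinality $\kappa$.
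\end{enumerate}
\end{fact}

The formulas in (ii) determine the type of a realization of $p$ over $A\cup P$. In particular, if $P^A\subseteq A\subseteq M$ and $|A\setminus P^A|<\kappa$ with $\kappa$ uncountable, then every type in $S_*(A)$ is implied by fewer than $\kappa$ of its formulas.

A \emph{definable $*$-type over a model $M$} is a definable type $q\in S_*(M)$. We identify it with its defining scheme, which has countably many parameters. The condition in (ii) is a first order property of the scheme. Hence $q\rest M'\in S_*(M')$ for every elementary submodel or extension $M'$ of $M$ containing the parameters.

A \emph{witness axiom} for $\varphi(x,z)$ over $A$ is a formula $(\exists z\in P)\varphi(x,z)\to\varphi(x,c)$ with $c\in P^A$. A type in $S(A)$ that contains a witness axiom for every $\varphi$ belongs to $S_*(A)$.

\begin{lem}\label{witness}
Let $A$ be complete and let $r(x)$ be a consistent set of formulas over $A$. Assume that $r$ is finite, or that $|r|<\kappa$ and $P^A$ is $\kappa$-saturated. Then every $\varphi(x,z)$ over $A$ has a witness axiom consistent with $r$.
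\end{lem}
\begin{proof}
For each finite part of $r$, the requirement on $c$ is a formula over $A$. These formulas are jointly satisfiable in $P$. By completeness and stable embeddedness, each is equivalent on $P$ to a formula over $P^A$. So they are satisfied in $P^A$.
\end{proof}

\section{Systems and stability}

\begin{de}\label{system}
A \emph{$j$-system} is a set $B=P^B\cup A^1\cup\dots\cup A^j$, viewed as a structure in the language $L_j$ which adds to $L$ predicates for $A^1,\dots,A^j$. The definition is by recursion. A $0$-system is a model of $T^P$. A $(j+1)$-system is a set $B\cup A$, with $A^{j+1}=A$, such that:
\begin{enumerate}
\item $B$ is a $j$-system, $A\models T$ and $P^A\subseteq B$;
\item $A\cap B\prec B$ as $L_j$-structures;
\item if an $L$-formula $\psi(a,y)$ over $A$ and an $L_j$-formula $\vartheta(y)$ over $A\cap B$, evaluated in $B$, agree on $A\cap B$, then they agree on $B$.
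\end{enumerate}
\end{de}

The $j$-systems form an elementary class. For example, a $1$-system is the union of a model $A$ and an elementary extension of $P^A$. Every model of $T$ is a $1$-system.

\begin{de}
$T$ is \emph{stable in dimension $j$} if every $j$-system $B$ is complete and every type in $S_*(B)$ is definable, with parameters, in the $L_j$-structure $B$. Let $n(T)$ be the least $j$ for which this fails, or $\omega$ if there is none.
\end{de}

We write $n=n(T)$ from now on. By stable embeddedness, $n\ge1$. If $n\ge2$, then all types in $S_*(M)$, for $M\models T$, are definable. Failure of stability in a given dimension has a countable witness, and is a $\Sigma^1_1$ property of $T$. So $n$ does not change in forcing extensions.

\begin{re}
We use definability rather than the counting of types in \cite{PS}. The two are related by the results recalled in \cite[\S3]{Us}: types in $S_*(B)$ over a stable set $B$ are definable, and a saturated set with few $*$-types is stable.
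\end{re}

\begin{lem}\label{amalgam}
Let $j<n$, let $B_0\prec B$ be $j$-systems, and let $A$ be a completion of $B_0$. There is a unique $(j+1)$-system $B\cup A$ with $A\cap B=B_0$. We denote it by $A\otimes B$. It is complete, and every $(j+1)$-system has this form.
\end{lem}
\begin{proof}
Take $(A^*,B^*)\succ(A,B_0)$ into which $B$ embeds over $B_0$ as an elementary substructure of $B^*$. Then $B\cup A$ is a $(j+1)$-system. For $a\in A$, the type $\tp(a/B_0)$ lies in $S_*(B_0)$, so it is definable. Hence Definition \ref{system}(iii) determines $\tp(a/B)$.

For completeness, let $\vartheta(z,y)$ and $\vartheta'(y)$ define on $B_0$ the formulas $\varphi(z,a,y)$ and $(\exists z\in P)\varphi(z,a,y)$. The sentence $\forall y\,[\vartheta'(y)\to(\exists z\in P)\vartheta(z,y)]$ holds in $B_0$, hence in $B$. The last assertion is immediate from the definition.
\end{proof}

So if $n<\omega$, all $n$-systems are complete, and one of them carries an undefinable $*$-type.

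\begin{de}
Let $j<n$ and let $B$ be a $j$-system. A \emph{partial completion} of $B$ is a completion $A$ of some $B_A\prec B$, regarded as a subset of $A\otimes B$. A \emph{$B$-embedding} $A\to A'$ is a map which fixes $B_A\subseteq B_{A'}$ pointwise and, together with the identity on $B$, embeds $A\otimes B$ into $A'\otimes B$ as an $L$-structure.
\end{de}

The next statements follow directly from Definition \ref{system}(iii) and Lemma \ref{amalgam}.

\begin{obs}\label{calculus}
\begin{enumerate}
\item If $B_A\subseteq B_{A'}\subseteq B'\prec B$, then a map $A\to A'$ is a $B$-embedding if and only if it is a $B'$-embedding.
\item Every elementary substructure of $(A,B_A)$ is a partial completion, and its inclusion in $A$ is a $B$-embedding.
\item The direct limit of a chain of $B$-embeddings is a partial completion, and the limit maps are $B$-embeddings.
\item An $L$-formula over $A$ which holds of all tuples from $B_A$ holds of all tuples from $B$.
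\end{enumerate}
\end{obs}

We include the structure half for our systems. The argument is that of \cite{SU2}. Recall that a type is \emph{locally isolated} if, for each $\psi$, one of its formulas decides all instances of $\psi$ over its domain. A model is \emph{locally constructible} over $B$ if it has a well-ordering in which the type of each element over $B$ and the earlier elements is locally isolated.

\begin{theorem}\label{existence}
If $n=\omega$, then every system $B$ has a locally constructible completion of cardinality $|B|$. In particular, $T$ has the Gaifman property.
\end{theorem}
\begin{proof}
We argue by induction on $|B|$, for all dimensions simultaneously.

Let $B$ be countable and $\tp(a/B)\in S_*(B)$. Fix $\psi(x,a,y)$. Every consistent formula over $Ba$ has a consistent strengthening that decides $\psi(x,a,b)$ for all $b\in B$. Otherwise, splitting repeatedly and adding witness axioms by Lemma \ref{witness}, we obtain continuum many types in $S_*(Ba)$ with distinct $\psi$-parts. This is impossible, as there are only countably many definitions. So every consistent formula over $Ba$ lies in a locally isolated type in $S_*(Ba)$. Realizing such types for $\omega$ steps gives the completion.

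If $B$ is uncountable, write it as the union of an elementary chain $(B_\alpha)_{\alpha<|B|}$ with $|B_\alpha|\le|\alpha|+\aleph_0$. Let $A_0$ be a locally constructible completion of $B_0$, and for $\alpha>0$ let $A_\alpha$ be one of $(\bigcup_{\beta<\alpha}A_\beta)\otimes B_\alpha$. The inclusions are $B$-embeddings, so the union is a completion of $B$. By Observation \ref{calculus}(iv), the isolating formulas used at stage $\alpha$ also work over $B$.
\end{proof}

\section{Rich models}

In sections 4--6 we fix an infinite cardinal $\theta$ with $2^\theta=\theta^+$, and put $\kappa=\theta^+$. \emph{Small} means of cardinality at most $\theta$. The letter $\nu$ always denotes a cardinal $\kappa^{+m}$ with $m<\omega$, so $\nu^\theta=\nu$. If $m>0$, then $\nu^-$ is its predecessor.

\begin{de}
A completion $M$ of $B$ is \emph{$\nu$-rich} if $|M|\le\nu$, $M$ is $\kappa$-saturated, and $M$ realizes $q\rest(B\cup X)$ whenever $q$ is a definable $*$-type over $M$ and $X\subseteq M$ has cardinality less than $\nu$.
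\end{de}

By the comment after Fact \ref{basic}, a saturated model of cardinality $\kappa$ is a $\kappa$-rich completion of its $P$-part.

\begin{obs}\label{union}
Let $A$ be a partial completion of $B$ containing $X$ and the parameters of $q$. If $d\in A$ realizes $q\rest(B_A\cup X)$, then it realizes $q\rest(B\cup X)$. Consequently, the direct limit of a chain of $\nu$-rich partial completions, of cofinality $\nu$ and length less than $\nu^+$, is $\nu$-rich.
\end{obs}
\begin{proof}
Apply Observation \ref{calculus}(iv) to the formulas saying that $d$ obeys the defining scheme of $q$.
\end{proof}

\begin{lem}\label{richexist}
Let $j+m\le n$ and $\nu=\kappa^{+m}$. Every $j$-system $B$ with $|B|\le\nu$ and $P^B$ $\kappa$-saturated has a $\nu$-rich completion.
\end{lem}
\begin{proof}
Let $m=0$. The set $B$ is complete. If $M$ is a completion and $d$ realizes a definable $*$-type over $M$, then $Md$ is complete with the same $P$-part. By Fact \ref{basic}(iii) we can therefore build a chain of $\kappa$ saturated completions, realizing each definable $*$-type over the current model cofinally often. Its union is $\kappa$-rich.

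Let $m>0$. Write $B$ as the union of an elementary chain $(B_\alpha)_{\alpha<\nu}$, with $|B_\alpha|\le\nu^-$ and each $P^{B_\alpha}$ $\kappa$-saturated. By induction choose $\nu^-$-rich completions $A_0$ of $B_0$, and $A_\alpha$ of $(\bigcup_{\beta<\alpha}A_\beta)\otimes B_\alpha$. Their union is $\nu$-rich by the first part of Observation \ref{union}.
\end{proof}

\begin{lem}\label{realize}
Let $j<n$, let $M$ be a $\kappa$-rich completion of a $j$-system $B$, and let $X\subseteq M$ be small. Then $M$ realizes every $p\in S_*(B\cup X)$.
\end{lem}
\begin{proof}
For $j=0$ this follows from saturation. So assume $j\ge1$, and hence $n\ge2$.

Let $Y$ be small, with $B\cup Y$ complete and $P^{B\cup Y}=P^B$. A type in $S_*(B\cup Y)$ is determined by a small set of definitions in $B$. Hence $|S_*(B\cup Y)|\le\kappa$. It follows that every consistent formula over $B\cup Y$ extends to a small set of formulas which implies a complete type. Indeed, otherwise we could build a binary tree of height $\kappa$ of small partial types, splitting at each node and adding witness axioms by Lemma \ref{witness}. This would give $2^\kappa$ types in $S_*(B\cup Y)$.

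Let $a$ realize $p$, and let $M'$ be a saturated completion of $B\cup Xa$ of cardinality $\kappa$. By the previous paragraph we can construct $K=B\cup X\cup\{d_i:i<\kappa\}\prec M'$ such that each $\tp(d_i/B\cup X\cup\{d_k:k<i\})$ is implied by a small subset. Since $M$ is $\kappa$-saturated, there is an embedding $h:K\to M$ over $B\cup X$. The type $\tp(a/K)$ lies in $S_*(K)$, so it is definable. Its image under $h$ gives a definable $*$-type $q$ over $M$ with $q\rest(B\cup X)=p$. Now use richness.
\end{proof}

\begin{theorem}\label{unique}
Let $j+m<n$ and $\nu=\kappa^{+m}$. Let $M$ be a $\nu$-rich completion of a $j$-system $B$.
\begin{enumerate}
\item Let $A_0\subseteq A_1$ be a $B$-embedding of partial completions, with $|A_0|<\nu$ and $|A_1|\le\nu$. Every $B$-embedding $A_0\to M$ extends to a $B$-embedding $A_1\to M$. We allow $A_0=\emptyset$.
\item Any two $\nu$-rich completions of $B$ are isomorphic over $B$.
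\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $m$. If $m=0$, both statements follow from Lemma \ref{realize}, adding one element at a time. For (i), note that $A_1\otimes B$ is complete with $P$-part $P^B$.

Let $m>0$. Statement (ii) follows from (i) by back and forth, using Observation \ref{calculus}(ii),(iii). For the same reason it suffices to prove (i) when $|A_1|\le\nu^-$. Identify $A_0$ with its image in $M$.

Build a chain of length $\nu^-$ of elementary substructures of $(M,B)$, each of cardinality at most $\nu^-$, the first containing $A_0\cup B_{A_1}$. For each member $X$, require the next one to realize all types over small subsets of $X$, and $q\rest(B\cup X)$ for all definable $*$-types $q$ with parameters in $X$. Let $(M',B')$ be the union. Then $M'$ is a $\nu^-$-rich completion of $C=A_0\cup B'$. This is the $(j+1)$-system $A_0\otimes B'$, or the $j$-system $B'$ if $A_0=\emptyset$.

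By Lemma \ref{richexist}, the $(j+1)$-system $A_1\otimes B'$ has a completion $A_2$ of cardinality at most $\nu^-$. It is also a completion of $C$. By induction, $A_2$ embeds into $M'$ over $C$. The restriction to $A_1$ fixes $A_0$ and is a $B'$-embedding into $M'$. By Observation \ref{calculus} it is a $B$-embedding into $M$.
\end{proof}

\section{Iterated ultrapowers of systems}

Our next aim is to make completions rich in a functorial way. This is possible because $*$-types are limits of sequences.

\begin{lem}\label{converge}
Assume $n\ge2$. Let $q$ be a definable $*$-type over an $\aleph_1$-saturated model $M$. There are $c_i\in M$, for $i<\omega$, such that $\tp(c_i/M')$ converges to $q\rest M'$ for every $M'\succ M$.
\end{lem}
\begin{proof}
Choose countable $K_0\prec K_1\prec\dots\prec M$, with $K_0$ containing the parameters of $q$, and $c_i\in K_{i+1}$ realizing $q\rest K_i$. Let $K=\bigcup_iK_i$. We may assume that $M'$ is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Put $N=P^{M'}$, and consider the $1$-system $E=K\cup N$.

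Let $i,i'\ge k$. Since $q\rest K_k\in S_*(K_k)$, the tuples $c_i,c_{i'}$ have the same $L$-type over $K_k\cup P$. They then have the same $L_1$-type in $E$ over $K_k\cup N$. To see this, pass to an $\aleph_1$-saturated $K^*\cup N^*\succ E$. The type over $P$ of a finite tuple from $K^*$ is implied by countably many formulas over $P^{K^*}$. So the maps which fix $N^*$, and send a finite tuple from $K^*$ to one in $K^*$ of the same type over $P$, form a back and forth system.

Fix $b\in M'$ and $\psi(x,b,z)$. The type $\tp(b/E)$ belongs to $S_*(E)$, so its $\psi$-part is definable in $E$ over some $K_k\cup N$. Hence $\{z\in N:\psi(c_i,b,z)\}$ is the same for all $i\ge k$. It follows that $q'=\lim_i\tp(c_i/M')$ exists and, by Fact \ref{basic}(ii), belongs to $S_*(M')$. So $q'$ is definable. Being finitely satisfiable in $K$, it is definable over $K$. Finally $q'\rest K=q\rest K$, and therefore $q'=q\rest M'$.
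\end{proof}

Fix a countably incomplete $\theta^+$-good ultrafilter $U$ on $\theta$. Ultrapowers by $U$ of structures in a countable language are $\kappa$-saturated \cite[\S6.1]{CK}. For a structure $A$ and a set of ordinals $I$, define $\Phi_I(A)$ by iterating the ultrapower along $I$:
\[
\Phi_\emptyset(A)=A,\qquad \Phi_{I\cup\{t\}}(A)=\Phi_I(A)^U\quad\text{for } t \text{ above } I,
\]
with direct limits at limit stages. For $J\subseteq I$ and $X\subseteq A$ there is a canonical embedding $\Phi_J(X)\to\Phi_I(A)$. These embeddings commute, and we treat them as inclusions.

\begin{lem}\label{phi}
Let $J\subseteq I$ and $X,Y\subseteq A$.
\begin{enumerate}
\item $\Phi_J(A)\prec\Phi_I(A)$, and $\Phi_J(X)\cap\Phi_I(Y)=\Phi_J(X\cap Y)$.
\item Each element of $\Phi_I(A)$ lies in some $\Phi_J(X)$ with $J$ and $X$ small. Such a set has cardinality at most $\kappa$.
\item Let $\cH\prec H(\Lambda)$, with $\Lambda$ large, be closed under $\theta$-sequences. If $\kappa\subseteq\cH$ and $U,I,J,A,X\in\cH$, then $\Phi_J(X)\cap\cH=\Phi_{J\cap\cH}(X\cap\cH)$.
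\item If every small subset of $I$ has a strict upper bound in $I$, then $\Phi_I(A)$ is $\kappa$-saturated.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (i) and (ii) are proved by induction on the order type of $I$, with predicates for $X$ and $Y$ added in (i). Statement (iii) follows from (ii). For (iv), a small set lies in some $\Phi_{I\cap t}(A)$ with $t\in I$, and the next ultrapower is $\kappa$-saturated.
\end{proof}

\begin{de}
A tuple $\bar I=(I,I^1,\dots,I^j)$ of sets of ordinals, with $I^l\subseteq I$, is \emph{$\nu$-ample} if $|I|=\nu$ and above every small subset of $I$ there are $\nu$ elements of $I\setminus\bigcup_lI^l$. For a $j$-system $B$, let
\[
\Phi_{\bar I}(B)=\Phi_I(P^B)\cup\Phi_{I^1}(A^1)\cup\dots\cup\Phi_{I^j}(A^j)\ \subseteq\ \Phi_I(B),
\]
where the $l$-th predicate is interpreted as $\Phi_{I^l}(A^l)$.
\end{de}

\begin{lem}\label{elementary}
If $B'\prec B$ are both $\kappa$-saturated, then $\Phi_{\bar I}(B')\prec\Phi_{\bar I}(B)$.
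\end{lem}
\begin{proof}
Consider the partial elementary maps $h$ from $B'$ to $B$ with small domain. By Lemma \ref{phi}(i), each $\Phi_I(h)$ restricts to a partial isomorphism from $\Phi_{\bar I}(B')$ to $\Phi_{\bar I}(B)$. By saturation and Lemma \ref{phi}(ii), these restrictions form a back and forth system. Every finite tuple of $\Phi_{\bar I}(B')$ is fixed by one of them.
\end{proof}

\begin{lem}\label{phirich}
Let $M$ be a completion of a $j$-system $B$, with $|M|\le\nu$, and let $\bar I$ be $\nu$-ample. Assume that $n\ge2$, or that $j=0$ and $\nu=\kappa$. Then $K=\Phi_I(M)$ is a $\nu$-rich completion of $\Phi_{\bar I}(B)$.
\end{lem}
\begin{proof}
$K$ is a $\kappa$-saturated completion of cardinality at most $\nu$. This is enough when $j=0$ and $\nu=\kappa$.

Assume $n\ge2$. Let $q$ be a definable $*$-type over $K$, and take $(c_i)$ in $K$ as in Lemma \ref{converge}. Choose a small $J$ such that $\Phi_J(M)$ contains all $c_i$ and the parameters of $q$. Given $X\subseteq K$ with $|X|<\nu$, choose $J'$ with $|J'|<\nu$ and $X\subseteq\Phi_{J'}(M)$. By ampleness, there is $t\in I\setminus(J'\cup\bigcup_lI^l)$ above $J$.

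Take $\pi:\theta\to\omega$ with no fibre in $U$, and let $d\in\Phi_{I\cap t}(M)^U$ be the class of $(c_{\pi(\xi)})_{\xi<\theta}$. It realizes $q\rest\Phi_{I\cap t}(M)$. The pair $(K,\Phi_{I\setminus\{t\}}(M))$ is obtained from the pair $(\Phi_{I\cap t}(M)^U,\Phi_{I\cap t}(M))$ by iterating along the part of $I$ above $t$, so it is an elementary extension of that pair. Since $q$ is definable, $d$ realizes $q\rest\Phi_{I\setminus\{t\}}(M)$. Since $q$ is a $*$-type, $d$ realizes $q$ over $\Phi_{I\setminus\{t\}}(M)\cup P^K$. This set contains $\Phi_{\bar I}(B)\cup X$.
\end{proof}

\section{Non-structure}

Assume that $n<\omega$ and that, in the ground model $V$, GCH holds at $\theta^{+i}$ for all $i\le n$. Put $\lambda=\kappa^{+n}$ and fix $\chi\ge\lambda$. Let $G$ be generic for $\Add(\kappa,\chi)$, the forcing that adds $\chi$ Cohen subsets to $\kappa$. For use in section 7, also let $H$ be generic over $V[G]$ for a forcing in $V$ of cardinality at most $\kappa$, possibly trivial. The product of the two forcings is $\kappa^+$-cc. For $Z\subseteq\chi$ in $V$, put
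\[
V_Z=V[G\rest Z],\qquad W_Z=V[G\rest(\chi\setminus Z)][H].
\]
The models $V_Z$ have the same cofinalities and the same $\theta$-sequences as $V$. So they compute $\Phi$ in the same way, ampleness and $\kappa$-saturation are preserved, and sections 4 and 5 apply in them.

\begin{de}
A completion $M\in V_Z$ of a system $C\in V$ is \emph{$Z$-generic} if there are no $L$-structure $M^*\in W_Z$ and embedding $f:M\to M^*$ in $V[G][H]$ such that $f\rest C\in W_Z$.
\end{de}

Fix an $n$-system $P^*\cup A_*^1\cup\dots\cup A_*^n$ carrying an undefinable $*$-type. For $j\le n$ let $B_j^*=P^*\cup A_*^1\cup\dots\cup A_*^j$, and let $T_j$ be the $L_j$-theory of $B_j^*$.

\begin{pr}\label{induction}
Let $j\le n$ and $\nu=\kappa^{+(n-j)}$. In $V$, let $B\models T_j$ be saturated of cardinality $\nu$, let $\bar I$ be $\nu$-ample, and assume that $B^+=\Phi_{\bar I}(B)$ is a $j$-system. Let $Z\subseteq\chi$ have cardinality $\nu$. Then some $\Add(\kappa,Z)$-name is forced to be a $Z$-generic, $\kappa$-saturated completion of $B^+$ of cardinality $\nu$.
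\end{pr}

\begin{proof}
We use downward induction on $j$.

\medskip\noindent\emph{The case $j=n$.}
By the uniqueness of saturated models, there are a tuple $a$ with $\tp(a/B)\in S_*(B)$ and a formula $\psi$ such that $X=\{b\in B:\psi(a,b)\}$ is not definable in $B$, and $(B,X)$ is saturated. Let $M'$ be a completion of $Ba$ of cardinality $\kappa$.

Over every small subset of $B$, some tuple in $X$ has the same $L_n$-type as some tuple outside $X$; otherwise $X$ would be definable, by saturation. So in $V$ we can construct small partial elementary maps $g_s$ of $B$ and tuples $b_s$, for $s\in2^{<\kappa}$, such that:
\begin{enumerate}
\item $g_s\subseteq g_{s'}$ when $s\subseteq s'$;
\item the $i$-th element of $B$ is in the domain and range of $g_s$ when $s$ has length greater than $i$;
\item $g_{s^\frown0}(b_s)\in X$ and $g_{s^\frown1}(b_s)\notin X$.
\end{enumerate}
Let $\eta\in2^\kappa$ be one of the Cohen sequences with coordinate in $Z$. Then $g=\bigcup_{i<\kappa}g_{\eta\rest i}$ is an automorphism of $B$, and $\eta$ can be recovered from $g^{-1}(X)$ and the tree.

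The map $\Phi_I(g)$ restricts to an automorphism $g^+$ of $B^+$. Let $M$ be $\Phi_I(M')$, with its elements renamed so that each $b\in B^+$ plays the role of $g^+(b)$. This is a $\kappa$-saturated completion of $B^+$. In it, $\psi(a,y)$ has trace $g^{-1}(X)$ on $B$. If $f:M\to M^*\in W_Z$ is an embedding with $f\rest B^+\in W_Z$, then
\[
g^{-1}(X)=\{b\in B: M^*\models\psi(f(a),f(b))\}\in W_Z .
\]
Thus $\eta\in W_Z$, which is impossible.

\medskip\noindent\emph{The case $j<n$. Step 1: a filtration in $V$.}
Since $A_*^{j+1}\cap B_j^*\prec B_j^*$, we can choose a completion $M'$ of $B$ such that $(M',B)$ is a saturated model of $\Th(A_*^{j+1},A_*^{j+1}\cap B_j^*)$ of cardinality $\nu$. Let $K=\Phi_I(M')$.

Take a continuous chain $(\cH_\alpha)_{\alpha<\nu}$ of elementary submodels of a large $H(\Lambda)$, each of cardinality $\nu^-$. Require that $\nu^-\subseteq\cH_0$, that $U,M',B,\bar I\in\cH_0$, that $\alpha,\cH_\alpha\in\cH_{\alpha+1}$, and that $\cH_{\alpha+1}$ is closed under sequences of length less than $\nu^-$. Let $S=\{\alpha<\nu:\cf\alpha=\nu^-\}$. For $\alpha\in S$, the model $\cH_\alpha$ has the same closure property. Put
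\[
K_\alpha=K\cap\cH_\alpha,\qquad B_\alpha^+=B^+\cap\cH_\alpha .
\]
Then $(K_\alpha,B_\alpha^+)\prec(K,B^+)$. If $\alpha$ is a successor or lies in $S$, then $\bar I\cap\cH_\alpha$ is $\nu^-$-ample. For such $\alpha$, Lemmas \ref{phi}(iii) and \ref{phirich} show that $K_\alpha$ is a $\nu^-$-rich completion of $B_\alpha^+$, in $V$ and in all the models $V_Y$. (If $n=1$, then $j=0$ and $\nu^-=\kappa$, so Lemma \ref{phirich} applies in this case too.)

\medskip\noindent\emph{Step 2: the corners.}
Fix $\alpha\in S$ and let $A=M'\cap\cH_\alpha$. The pair $(A,A\cap B)$ is saturated of cardinality $\nu^-$. It is therefore isomorphic to the corresponding part of the saturated model of $T_{j+1}$ of that cardinality. Identify the two. As $B$ is $\nu$-saturated, the underlying $j$-system of that model embeds elementarily into $B$ over $A\cap B$. Call its image $B'$; we may take $B'\in\cH_{\alpha+1}$. Since $(A,A\cap B)\prec(M',B)$, the subset $C=B'\cup A$ of $M'$ is $A\otimes B'$. By the uniqueness in Lemma \ref{amalgam}, $C$ is a saturated model of $T_{j+1}$.

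Let $\bar J$ consist of $\bar I\cap\cH_{\alpha+1}$ followed by the new last set $I\cap\cH_\alpha$. It is $\nu^-$-ample, because $\bar I$ is $\nu$-ample and $\cH_\alpha\in\cH_{\alpha+1}$. By Lemma \ref{phi}(iii),
\[
C_\alpha:=\Phi_{\bar J}(C)=D_\alpha\cup K_\alpha,\qquad\text{where } D_\alpha=\Phi_{\bar I}(B')\cap\cH_{\alpha+1}.
\]
By Lemma \ref{elementary} we have $D_\alpha\prec\Phi_{\bar I}(B')\prec B^+$, and hence $B_\alpha^+\prec D_\alpha\prec B_{\alpha+1}^+$. Since $(K_\alpha,B^+_\alpha)\prec(K,B^+)$, it follows that $C_\alpha=K_\alpha\otimes D_\alpha$. So $C_\alpha$ is a $(j+1)$-system.

In $V$, partition $Z$ into sets $Z_\alpha$, for $\alpha<\nu$, of cardinality $\nu^-$. Write $Z_{<\alpha}$ and $Z_{\le\alpha}$ for the corresponding unions. By the induction hypothesis, for each $\alpha\in S$ we can fix a name for a $Z_\alpha$-generic completion $M_\alpha$ of $C_\alpha$, of cardinality $\nu^-$. It is a partial completion of $B^+$, and the inclusion $K_\alpha\to M_\alpha$ is a $B^+$-embedding by Observation \ref{calculus}(i).

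\medskip\noindent\emph{Step 3: the new model.}
Put $R_\alpha=K_{\alpha+1}$. We define a commuting system of $B^+$-embeddings $e_{\beta\alpha}:R_\beta\to R_\alpha$, for $\beta<\alpha<\nu$. The maps at stage $\alpha$ will be given by $\Add(\kappa,Z_{\le\alpha})$-names, chosen by recursion in $V$. Thus the system below $\alpha$ belongs to $V_{Z_{<\alpha}}$. For $\alpha>0$ let $Q_\alpha$ be its direct limit, a completion of $B_\alpha^+$. Note that $\nu^-=\kappa^{+m}$ with $j+m=n-1$, so Theorem \ref{unique} is available.

If $\alpha\notin S$, use Theorem \ref{unique}(i) to choose a $B^+$-embedding $Q_\alpha\to R_\alpha$.

If $\alpha\in S$, then $Q_\alpha$ is $\nu^-$-rich by Observation \ref{union}. By Theorem \ref{unique}(ii), there is an isomorphism $i_\alpha:Q_\alpha\to K_\alpha$ over $B_\alpha^+$ in $V_{Z_{<\alpha}}$. By Theorem \ref{unique}(i), there is a $B^+$-embedding $u_\alpha:M_\alpha\to R_\alpha$ in $V_{Z_{\le\alpha}}$. We use the composite
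\[
Q_\alpha\ \xrightarrow{\ i_\alpha\ }\ K_\alpha\ \subseteq\ M_\alpha\ \xrightarrow{\ u_\alpha\ }\ R_\alpha .
\]

In both cases the map $Q_\alpha\to R_\alpha$ determines all $e_{\beta\alpha}$. Let $M\in V_Z$ be the direct limit of the whole system, with limit maps $e_\beta:R_\beta\to M$. It is a $\kappa$-saturated completion of $B^+$ of cardinality $\nu$.

\medskip\noindent\emph{Step 4: genericity.}
Suppose that $f:M\to M^*\in W_Z$ is an embedding with $f\rest B^+\in W_Z$. Put $f_\beta=f\circ e_\beta$. The universe $V[G][H]$ is a $\kappa^+$-cc extension of $W_Z$ by $G\rest Z$. Working in $W_Z$, choose for each $\beta<\nu$ and $x\in R_\beta$ a maximal antichain deciding $f_\beta(x)$. For fixed $\beta$ these antichains involve at most $\nu^-$ coordinates, so all of those lie in $Z_{<h(\beta)}$ for some $h(\beta)<\nu$.

The set $S$ remains stationary, so some $\alpha\in S$ is closed under $h$. Then
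\[
(f_\beta)_{\beta<\alpha}\in W_Z[G\rest Z_{<\alpha}]\subseteq W_{Z_\alpha}.
\]
Consider the embedding $f'=f_\alpha\circ u_\alpha:M_\alpha\to M^*$. On $D_\alpha$ it agrees with $f\rest B^+$. On $K_\alpha$ it is the composite of $i_\alpha^{-1}$ with the map $Q_\alpha\to M^*$ induced by $(f_\beta)_{\beta<\alpha}$. Hence $f'\rest C_\alpha\in W_{Z_\alpha}$. Since also $M^*\in W_{Z_\alpha}$, this contradicts the $Z_\alpha$-genericity of $M_\alpha$.
\end{proof}

We can now prove Theorem \ref{main}, in a slightly stronger form.

\begin{theorem}\label{precise}
Under the assumptions of this section, the conclusion of Theorem \ref{main} holds in $V[G]$, and the models obtained remain pairwise non-embeddable over their $P$-part in $V[G][H]$. If $\chi>\lambda$, then in $V[G]$ there is a $\kappa$-saturated $N\models T^P$ of cardinality $\lambda$ over which no model of cardinality $\lambda$ is universal.
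\end{theorem}
\begin{proof}
In $V$, let $B\models T^P$ be saturated of cardinality $\lambda$, and let $N=\Phi_\lambda(B)$. This is a $0$-system, and the tuple $(\lambda)$ is $\lambda$-ample. Partition $\chi$ into sets $Z^\xi$, for $\xi<\chi$, of cardinality $\lambda$. Proposition \ref{induction} gives $Z^\xi$-generic $\kappa$-saturated completions $M^\xi$ of $N$. For $\zeta\ne\xi$ we have $M^\zeta\in W_{Z^\xi}$, so $M^\xi$ does not embed into $M^\zeta$ over $N$.

Let $\mu>\lambda$. Fix a non-principal ultrafilter $D\in V$ on $\omega$, and consider the iterated ultrapower with finite supports \cite[\S6.5]{CK}:
\[
A^{(\mu)}=\varinjlim_{s\in[\mu]^{<\omega}}A^{\omega^s}/D^{\otimes s}.
\]
Since $\lambda^{\aleph_0}=\lambda$, each $(M^\xi)^{(\mu)}$ has cardinality $\mu$, as does its $P$-part $N^{(\mu)}$. This $P$-part does not depend on $\xi$. An embedding $(M^\xi)^{(\mu)}\to(M^\zeta)^{(\mu)}$ over $N^{(\mu)}$ would restrict to an embedding of $M^\xi$, fixing $N$, into a structure in $W_{Z^\xi}$. So there is none when $\zeta\neq\xi$.

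Finally, let $\chi>\lambda$. By the chain condition, any completion of $N$ of cardinality $\lambda$ in $V[G]$ is isomorphic over $N$ to one in some $V_Y$ with $|Y|\le\lambda$. If $Z^\xi\cap Y=\emptyset$, then $M^\xi$ does not embed into it over $N$.
\end{proof}

\section{On the Generalized Gaifman Conjecture and categoricity}

\begin{proof} (of Theorem \ref{easton}).
Let $\mathcal F$ consist of $\aleph_0$ and the cardinals $\rho=\aleph_\rho$. For $\rho\in\mathcal F$, let $\rho^*$ be the next member of $\mathcal F$. Force with the Easton product of the posets $\Add(\rho^+,(\rho^*)^+)$, for $\rho\in\mathcal F$. By Easton's theorem \cite[Ch.~15]{Je}, cofinalities are preserved, and $2^\lambda=(\rho^*)^+$ for all regular $\lambda$ with $\rho<\lambda<\rho^*$. No reals are added, so every countable theory has a copy in the ground model.

Suppose that $T$ fails the Gaifman property in the extension. By Theorem \ref{existence}, $n=n(T)$ is finite. If $\lambda$ is as in the statement, then $\rho^{+(n+1)}\le\lambda<\rho^*$ for some $\rho\in\mathcal F$. Split the product into the part above $\rho$, the factor at $\rho$, and the part below $\rho$. The first adds no $\rho^*$-sequences, so after forcing with it GCH still holds below $\rho^*$, and the other two posets are unchanged. The last has cardinality at most $\rho^+$. Apply Theorem \ref{precise} over this intermediate model, with $\theta=\rho$, $\chi=(\rho^*)^+$, and $H$ generic for the part below $\rho$. It gives $\chi=2^\lambda$ models in every cardinality $\mu\ge\lambda$.
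\end{proof}

\begin{proof} (of Theorem \ref{sharp}).
Recall that $n$ is absolute. If $m<n$, then $N$ has a $\kappa^{+m}$-rich completion by Lemma \ref{richexist}, and it is universal by Theorem \ref{unique}(i).

Let $m\ge n$. First force GCH below $\aleph_\omega$. Then apply Theorem \ref{precise} with $\theta=\aleph_{m-n}$ and $\chi=\aleph_{m+2}$. In the resulting extension CH holds, and there is an $\aleph_1$-saturated $N$ of cardinality $\aleph_{m+1}$ with no universal model of that cardinality. So (ii) fails for $\kappa=\aleph_1$.
\end{proof}

A theory is \emph{nulldimensional} if no model has a proper elementary extension with the same $P$-part. The next statement is the conjecture of \cite[\S9]{Us}, with the systems of Definition \ref{system} in place of uniformly locally atomic ones.

\begin{co}
The $\aleph_1$-saturated models of $T$ are categorical over $P$ in every forcing extension if and only if $T$ is nulldimensional and $n(T)=\omega$.
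\end{co}
\begin{proof}
Assume categoricity in all extensions. Nulldimensionality follows as shown in \cite[\S9]{Us}. If $n<\omega$, force GCH below $\aleph_\omega$ and apply Theorem \ref{precise} with $\kappa=\aleph_1$ to get a contradiction.

Conversely, both conditions are absolute. By Theorem \ref{existence}, every $N\models T^P$ has a locally constructible completion $M_0$. It embeds over $N$ into every $\aleph_1$-saturated completion, and by nulldimensionality the embedding is onto.
\end{proof}

\begin{re}
Stable embeddedness can be dropped from Theorem \ref{easton}. If it fails, then in a saturated model $M'$ of cardinality $\kappa$ some formula $\psi(a,y)$ has an undefinable trace on $B=P^{M'}$. The first case in the proof of Proposition \ref{induction} applies to $B$ and $M'$, and gives non-structure with $n=0$. So only quantifier elimination is needed, which amounts to giving $P$ its full induced structure. This is the assumption that fails in the examples of \cite{Zh}.
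\end{re}

Two problems remain.

\begin{qst}
Is it consistent that Conjecture \ref{ggc} holds, under Hypothesis \ref{hyp}, also at the cardinals excluded in Theorem \ref{easton}? Does ZFC prove that a theory with $n(T)<\omega$ has $2^\lambda$ models of cardinality $\lambda$ over one $P$-part, for arbitrarily large $\lambda$?
\end{qst}

\end{document}
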